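# A short proof of the sharp cohomological width inequality for tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alagalingam proved that every continuous map from the $n$-torus to a $q$-manifold has a fibre to which $H^1(T^n;\mathbb Z)$ restricts with rank at least $n-q$. We give a one-page proof using linear algebra and one partition of unity. It works for every target of covering dimension at most $q$. It also proves Alagalingam's companion theorems for essential manifolds and for powers $(S^p)^n$ of odd spheres, and it removes the hypothesis $n\le p-2$ from the latter.

## 1. Known results and what is new

Cohomology of fibres is Čech cohomology throughout. For $R=\mathbb Z$ or $\mathbb Q$, the *cohomological width* of $X$ over $Y$ in degree $k$ is

$$
\operatorname{width}_k(X/Y;R)=\min_{f\colon X\to Y}\ \max_{y\in Y}\ \operatorname{rk}\big[H^k(X;R)\to \check H^k(f^{-1}(y);R)\big],
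$$

where $f$ ranges over all continuous maps.

Gromov [G1, G2] began the study of this quantity. In degree one, his isoperimetric inequalities in algebras give $\operatorname{width}_1(T^n/\mathbb R;\mathbb Z)\ge n-2$. His Lusternik–Schnirelmann argument gives $\operatorname{width}_1(T^n/Y;\mathbb Z)\ge\lfloor n/(q+1)\rfloor$ for $q$-dimensional complexes $Y$; see [A, §1], and see [DGPZ] for an exposition of the method. The sharp result for manifold targets is due to Alagalingam.

**Theorem A** ([A, Theorem 1.4]). *If $N$ is a nonempty $q$-manifold and $q\le n$, then*

$$
\operatorname{width}_1(T^n/N;\mathbb Z)=n-q .
$$

Here $N$ may be noncompact, nonorientable or disconnected, and may have boundary. Alagalingam also extends the lower bound to essential manifolds with free abelian fundamental group [A, §3]. Using rational homotopy theory, the same paper proves $\operatorname{width}_p(M/N;\mathbb Q)\ge n-q$ for simply connected closed $pn$-manifolds $M$ of the rational homotopy type of $(S^p)^n$, provided that $p\ge3$ is odd, $N$ is orientable and $n\le p-2$ [A, Theorem 1.5]. It is suggested there that the last hypothesis should be unnecessary.

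The proof of Theorem A in [A] is the only earlier one I know. It approximates $f$ by a smooth map transverse to a fine triangulation. It then assembles the preimages of the simplices into a nontrivial cycle in a simplicial space of cycles. Finally it cones off this cycle by induction over skeleta, with the help of a filling lemma.

None of these steps is needed. We prove the following more general statement directly.

**Theorem 1.** *Let $M$ be a closed smooth manifold, let $p$ be odd, and let $a_1,\dots,a_n\in H^p(M;\mathbb R)$ have nonzero product $a_1\cdots a_n$. Let $f\colon M\to Y$ be a continuous map to a Hausdorff space of covering dimension at most $q$. Then for some $y\in Y$ the restrictions of $a_1,\dots,a_n$ span a subspace of $\check H^p(f^{-1}(y);\mathbb R)$ of dimension at least $n-q$.*

The main contribution is the short proof in §2. Theorem A follows at once (§3). In §4 we obtain both companion theorems, with no manifold or orientability hypothesis on the target and without the restriction $n\le p-2$.

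### Background used

We use de Rham's theorem, smooth partitions of unity, and the following two textbook facts, which are essentially the definitions of the terms in Theorem 1. No result of [A], [G1] or [G2] is used.

**(F1)** If $F$ is a closed subset of a manifold $M$, then $\check H^p(F;\mathbb R)$ is the direct limit of $H^p(W;\mathbb R)$ over the open neighbourhoods $W$ of $F$ [S, Chapter 6]. So if the class of a closed form restricts to zero on $F$, the form is exact on a neighbourhood of $F$.

**(F2)** The condition $\dim Y\le q$ means that every finite open cover of $Y$ has a finite open refinement in which each point lies in at most $q+1$ sets. It passes to closed subspaces. It holds for $q$-manifolds, with or without boundary, and for $q$-dimensional simplicial complexes [E]. We need it only for the compact set $f(M)$. If the target is triangulated, this set lies in a finite subcomplex, and the open vertex stars of a fine subdivision give the refinement.

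## 2. The proof

We show that if all fibres have small rank, then the classes $a_j$ have representatives whose wedge product vanishes at every point.

**Proposition 2.** *Let $M$ be a closed smooth manifold and $f\colon M\to Y$ a continuous map to a Hausdorff space with $\dim Y\le q$. Let $\omega_1,\dots,\omega_n$ be closed $p$-forms on $M$, with $p$ odd. Suppose that their classes span a subspace of dimension at most $r$ in $\check H^p(f^{-1}(y);\mathbb R)$ for every $y$, and that $r+q<n$. Then there are $(p-1)$-forms $h_1,\dots,h_n$ on $M$ with*

$$
(\omega_1-dh_1)\wedge\dots\wedge(\omega_n-dh_n)=0 .
$$

*Proof.* Replace $Y$ by $f(M)$, so that $Y$ is compact. For $v\in\mathbb R^n$ write $\omega(v)=\sum_j v_j\omega_j$.

**Step 1: cover.** For each $y\in Y$, the hypothesis gives a subspace $K_y\subset\mathbb R^n$ of dimension $n-r$ such that $[\omega(v)]$ restricts to zero on $f^{-1}(y)$ for all $v\in K_y$. By (F1), applied to a basis of $K_y$, these forms are all exact on one open neighbourhood $W_y$ of the fibre. The set $Y\setminus f(M\setminus W_y)$ is an open neighbourhood of $y$ whose preimage lies in $W_y$. Cover $Y$ by finitely many of these sets, refine by (F2), and take preimages.

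We obtain an open cover $U_1,\dots,U_s$ of $M$ and subspaces $K_1,\dots,K_s\subset\mathbb R^n$ of dimension $n-r$ such that:

- each point of $M$ lies in at most $q+1$ of the $U_i$;
- $\omega(v)$ is exact on $U_i$ whenever $v\in K_i$.

**Step 2: choose a common complement.** For $k=1,\dots,r$ in turn, choose $u_k\in\mathbb R^n$ outside the finitely many proper subspaces $K_i+\langle u_1,\dots,u_{k-1}\rangle$. Then

$$
\mathbb R^n=\langle u_1,\dots,u_r\rangle\oplus K_i\qquad\text{for every } i .
$$

Put $\alpha_k=\omega(u_k)$. Decomposing the $j$-th standard basis vector in the $i$-th direct sum gives constants $c_{ijk}$ and a $(p-1)$-form $\eta_{ij}$ on $U_i$ with

$$
\omega_j=\sum_{k=1}^r c_{ijk}\,\alpha_k+d\eta_{ij}\qquad\text{on }U_i. \tag{1}
$$

**Step 3: patch.** Let $(\rho_i)$ be a smooth partition of unity with $\operatorname{supp}\rho_i\subset U_i$. Put $h_j=\sum_i\rho_i\eta_{ij}$, extending each summand by zero. Multiplying (1) by $\rho_i$, summing over $i$ and using the Leibniz rule gives

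$$
\omega_j-dh_j=\sum_{k=1}^r\Big(\sum_i c_{ijk}\,\rho_i\Big)\alpha_k-\sum_i d\rho_i\wedge\eta_{ij}. \tag{2}
$$

**Step 4: count.** Fix $x\in M$. Only the indices $i$ with $x\in U_i$ contribute to (2) at $x$, and there are at most $q+1$ of them. The relation $\sum_i d\rho_i=0$ eliminates one of the corresponding covectors $(d\rho_i)_x$. List the remaining ones, together with the $(\alpha_k)_x$, as $\xi_1,\dots,\xi_t$. Then $t\le r+q<n$, and for every $j$ equation (2) takes the form

$$
(\omega_j-dh_j)_x=\sum_{l=1}^t\xi_l\wedge\gamma_{jl},\qquad \gamma_{jl}\in\Lambda T_x^*M .
$$

Expand the product of these $n$ expressions. Since $t<n$, every term contains some $\xi_l$ twice. Since $\xi_l$ has odd degree, $\xi_l\wedge\xi_l=0$. So the product vanishes at $x$. $\square$

*Proof of Theorem 1.* There is nothing to prove if $n\le q$. Otherwise represent each $a_j$ by a closed form $\omega_j$. If the conclusion fails, Proposition 2 applies with $r=n-q-1$. Since $\omega_j-dh_j$ also represents $a_j$, we get $a_1\cdots a_n=0$, a contradiction. $\square$

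## 3. Proof of Theorem A

To change coefficients we use the following observation.

$(\ast)$ Classes in $\check H^p(F;R)$, with $R=\mathbb Z$ or $\mathbb Q$, are linearly independent over $R$ if their images in $\check H^p(F;\mathbb R)$ are linearly independent over $\mathbb R$. Indeed, a relation over $R$ maps to a relation over $\mathbb R$.

*Lower bound.* Write $T^n=\mathbb R^n/\mathbb Z^n$ with coordinates $t_1,\dots,t_n$. The classes $a_j=[dt_j]$ have nonzero product and are the images of the standard basis of $H^1(T^n;\mathbb Z)$. By Theorem 1, every continuous $f\colon T^n\to N$ has a fibre on which $n-q$ of them are linearly independent. By $(\ast)$, the integral restriction map to that fibre has rank at least $n-q$.

*Upper bound.* Choose an embedding $\iota\colon\mathbb R^q\to N$ and put

$$
f(t)=\iota(\cos2\pi t_1,\dots,\cos 2\pi t_q).
$$

Every fibre has the form $E\times T^{n-q}$ with $E\subset T^q$ finite. The first $q$ basis elements of $H^1(T^n;\mathbb Z)$ vanish on such a set, so the restriction has rank at most $n-q$. $\square$

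## 4. The two companion theorems

In this section $Y$ is any nonempty Hausdorff space with $\dim Y\le q$.

**Corollary 3.** *Let $p$ be odd and $n$ arbitrary. If a closed smooth manifold $M$ has the rational cohomology ring of $(S^p)^n$, then*

$$
\operatorname{width}_p(M/Y;\mathbb Q)\ge n-q .
$$

*Equality holds if $M=(S^p)^n$, $Y$ is a $q$-manifold and $q\le n$.*

*Proof.* The $n$ generators of degree $p$ have nonzero product, so Theorem 1 and $(\ast)$ give the inequality. For equality we use the example from [A]: map $(S^p)^n$ to $\mathbb R^q\subset Y$ by the height functions of the first $q$ factors. Each fibre projects to a proper subset of each of those factors, so the first $q$ generators vanish on it. $\square$

This contains [A, Theorem 1.5] and confirms that the hypothesis $n\le p-2$ can be dropped.

**Corollary 4.** *Let $M$ be a closed connected smooth $m$-manifold. Let $G=\mathbb Z/2$, or let $G=\mathbb Z$ and $M$ be oriented. Suppose that some continuous map $\Phi\colon M\to T^n$ satisfies $\Phi_*[M]\ne0$ in $H_m(T^n;G)$. Then*

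$$
\operatorname{width}_1(M/Y;\mathbb Z)\ge m-q .
$$

Alagalingam's theorem on essential manifolds follows by taking $\pi_1M=\mathbb Z^n$ and letting $\Phi$ be the classifying map.

*Proof.* Assume $m>q$. The coordinate $m$-subtori form a basis of $H_m(T^n;G)$, and the coordinate projections $T^n\to T^m$ read off the coefficients in this basis. Composing $\Phi$ with a suitable projection therefore gives a map $g\colon M\to T^m$ with $g_*[M]\neq0$. After a homotopy, $g$ is smooth. The forms $\omega_j=g^*dt_j$, $1\le j\le m$, represent integral classes.

Suppose that all fibres of some $f\colon M\to Y$ have integral restriction rank at most $r=m-q-1$. By $(\ast)$, Proposition 2 applies to $\omega_1,\dots,\omega_m$. It gives a smooth map $h=(h_1,\dots,h_m)\colon M\to\mathbb R^m$ such that $g'=g-h\colon M\to\mathbb R^m/\mathbb Z^m$ satisfies

$$
g'^*(dt_1\wedge\dots\wedge dt_m)=0 .
$$

Every point of $M$ is thus critical for $g'$. By Sard's theorem, $g'$ misses a point $z\in T^m$. Since $H_m(T^m\setminus\{z\};G)=0$, we get $g'_*[M]=0$. But $g'$ is homotopic to $g$ through the maps $g-\tau h$, $0\le\tau\le1$. This is a contradiction. $\square$

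## 5. Remarks

**Sources of the argument.** The case $r=0$ of Proposition 2 is a differential-form version of the classical Lusternik–Schnirelmann cup-length bound. Step 1 is the standard passage from fibres to open covers, and versions of it appear in [G2] and [A]. Patching local primitives by a partition of unity is familiar from the Čech–de Rham complex [BT, §§8–9].

The additional idea is Step 2. Without it, one can observe that products of $r+1$ of the classes vanish on each $U_i$, so that products of $(r+1)(q+1)$ of them vanish on $M$. This gives Gromov's bound $\lfloor n/(q+1)\rfloor$. A common complement lets the same $r$ global forms serve on every $U_i$, and then products of $r+q+1$ classes already vanish.

**Geometric meaning for the torus.** The vectors $u_k$ can be chosen integral. The equations $\alpha_1=\dots=\alpha_r=0$ then define a subtorus $S$ of dimension $n-r$, and (1) says that $H^1(S;\mathbb R)$ restricts to zero on each $S\cap U_i$. So Theorem A is the classical cup-length bound applied to a generic subtorus.

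**Parity.** Theorem 1 is false for even $p$. For a counterexample, take $M=\mathbb{CP}^n$ with $n\ge2$, let every $a_j$ be the same generator of $H^2$, and let $Y$ be a point. Like [A], this paper does not determine the width of powers of even-dimensional spheres.
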